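\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\begin{document}

\title[Multiple limit cycles and structural stability]{A note on multiple limit cycles and the structural stability of polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma(n)$ be the least $d$ such that every non-hyperbolic limit cycle of a planar polynomial vector field of degree $n$ can be split by arbitrarily small perturbations of degree $d$. We prove that $n/3-3\leqslant\sigma(n)\leqslant n+1$ for $n\geqslant13$. The lower bound comes from vector fields with a triple limit cycle whose phase portrait survives all small perturbations of degree about $n/3$, even when these are combined with rotations. The upper bound holds for every $n$ and answers a question of Sotomayor and Shafer up to one degree.
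\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\mathcal{X}^n$ be the space of the planar systems $X=(P,Q)$,
\[
\dot x=P(x,y),\quad \dot y=Q(x,y),
\]
where $P$ and $Q$ are real polynomials of degree at most $n$, with the topology given by the coefficients. A \emph{limit cycle} of $X$ is an isolated periodic orbit. Its \emph{multiplicity} is the order of the corresponding zero of the displacement map, and it is \emph{hyperbolic} if this order is one.

The second part of Hilbert's $16$th problem asks for the supremum $\mathcal{H}(n)$ of the number of limit cycles in $\mathcal{X}^n$. A proof that $\mathcal{H}(n)<\infty$ has been announced in \cite{OpenAI}, and Lundberg \cite{Lun} has shown that $\mathcal{H}(n)$ grows at least as $n^4$. Gasull and Santana \cite{GasSan} proved that $\mathcal{H}(n)$, if finite, is attained by a structurally stable vector field whose limit cycles are all hyperbolic. The last two conditions have to be stated separately, because it is not known whether the first implies the second. This note is about that implication.

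Let $\Omega$ be a compact region bounded by a smooth Jordan curve transversal to $X$. By the theorem of Andronov and Pontryagin \cite{AndPon}, in the form given by Peixoto \cite{Pei}, all the $C^1$-small perturbations of $X$ are topologically equivalent to it on $\Omega$ if, and only if, the following conditions hold in $\Omega$.
\begin{enumerate}[label=(S\arabic*)]
\item The singularities are finite in number and hyperbolic.
\item The periodic orbits are finite in number and hyperbolic.
\item There are no saddle connections.
\end{enumerate}
Sotomayor \cite{Soto} and Shafer \cite{Sha} looked for the analogous theorem inside $\mathcal{X}^n$, on the Poincar\'e sphere and on the plane, respectively. They proved that the vector fields satisfying (S1)--(S3) in the plane are dense in $\mathcal{X}^n$. They also proved that a structurally stable element of $\mathcal{X}^n$ has finitely many periodic orbits, all of odd multiplicity. Even multiplicities are excluded because such cycles split under a rotation of the vector field, see Duff \cite{Duff}. Odd multiplicities were left open.

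\begin{question}[{\cite[Problem 1.1]{Soto}, \cite[Question 3.4]{Sha}}]\label{Q1}
Does a limit cycle of odd multiplicity $m\geqslant3$ prevent $X\in\mathcal{X}^n$ from being structurally stable in $\mathcal{X}^n$?
\end{question}

We say that a limit cycle $\gamma$ of $X$ \emph{splits in degree $d$} if, for every neighborhood $U$ of $\gamma$, there are arbitrarily small $Y\in\mathcal{X}^d$ such that $X+Y$ has at least two limit cycles in $U$. Every non-hyperbolic limit cycle splits in some degree, as one sees by approximating a smooth perturbation by polynomials; see Andronov et al.\ \cite{Andronov} and Santana \cite{Santana}. The degree obtained in this way depends on the shape of $\gamma$. Let $\sigma(n)$ be the least $d$ such that all the non-hyperbolic limit cycles of all the elements of $\mathcal{X}^n$ split in degree $d$. The inequality $\sigma(n)\leqslant n$ would give a positive answer to Question~\ref{Q1}. We know of no earlier explicit upper bound for $\sigma(n)$, nor of a lower bound that grows with $n$.

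A triple limit cycle is unfolded by two parameters, and so one may expect that a rotation and a few monomials always suffice to split it. Our first main result shows that about $n^2/9$ parameters may fail to do so.

\begin{theorem}\label{Main1}
For every even $d\geqslant2$ there is a vector field $X$ of degree $3d+7$ with a limit cycle of multiplicity three and the following property. If $A$ is a real $2\times2$ matrix close enough to the identity and $Y\in\mathcal{X}^d$ is small enough, then:
\begin{enumerate}[label=(\alph*)]
\item $AX+Y$ has exactly one singularity, which is a hyperbolic source, and it has no singularities at infinity;
\item $AX+Y$ has exactly one periodic orbit, which is the $\omega$-limit set of every regular point.
\end{enumerate}
\end{theorem}

All these vector fields have the same phase portrait in the Poincar\'e disc. Hence $X$ is structurally stable with respect to these perturbations, although its limit cycle is not hyperbolic. Our second main result goes in the opposite direction.

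\begin{theorem}\label{Main2}
Let $\gamma$ be a limit cycle of $X=(P,Q)\in\mathcal{X}^n$ of multiplicity $m\geqslant2$, and let $U$ be a neighborhood of $\gamma$.
\begin{enumerate}[label=(\alph*)]
\item There are elements of $\mathcal{X}^{n+1}$ arbitrarily close to $X$ with at least two hyperbolic limit cycles in $U$, and with at least three if $m$ is odd.
\item If $P$ and $Q$ have a non-constant common factor, then the same holds in $\mathcal{X}^n$.
\item If $k=2\lceil\sqrt{m-1}\,\rceil$, then there are elements of $\mathcal{X}^{n+k}$ arbitrarily close to $X$ with $m$ hyperbolic limit cycles in $U$.
\end{enumerate}
\end{theorem}

Together, the two theorems determine the order of growth of $\sigma(n)$. The second one also gives the Andronov--Pontryagin theorem for perturbations of bounded degree.

\begin{corollary}\label{C1}
We have $\sigma(n)\leqslant n+1$ for every $n$, and $\sigma(n)\geqslant n/3-3$ for $n\geqslant13$.
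\end{corollary}

\begin{corollary}\label{C2}
Let $X\in\mathcal{X}^n$ be transversal to $\partial\Omega$. Then all the elements of $\mathcal{X}^{n+1}$ close enough to $X$ are topologically equivalent to it on $\Omega$ if, and only if, $X$ satisfies {\rm(S1)--(S3)} in $\Omega$.
\end{corollary}

We stress that we do not settle Question~\ref{Q1} in full. Since limit cycles of odd multiplicity cannot disappear under small perturbations, Theorem~\ref{Main2} gives a positive answer when $X$ has degree less than $n$, and when $P$ and $Q$ have a common factor. The case of coprime components and degree exactly $n$ remains open.

In Section~\ref{Sec2} we study the Melnikov functions of rational perturbations. The theorems and their corollaries are proved in Section~\ref{Sec3}. In Section~\ref{Sec4} we comment on the remaining case.

\section{Melnikov functions of rational perturbations}\label{Sec2}

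If a polynomial $f$ does not vanish near a periodic orbit, then $X+Y/f$ and $fX+Y$ have the same orbits there. This device is classical in the perturbation of centers, see \cite{LPR,GPT,Lun}. Multiplication by a polynomial of degree one is also the way in which $\mathcal{X}^n$ is embedded in $\mathcal{X}^{n+1}$ in \cite{GasSan}. Here we use it for an arbitrary periodic orbit, whose Melnikov functions cannot be computed.

Let $\gamma$ be a periodic orbit of $X$. Take an analytic transversal section with a coordinate $s$ that vanishes on $\gamma$, and let $D(s;Z)$ be the displacement map of a vector field $Z$ close to $X$. Let $\Gamma(t,s)$, $0\leqslant t\leqslant1$, be the arc of orbit of $X$ from $s$ to its first return, parametrized proportionally to time. By variation of constants (see \cite{Andronov,Perko}), the \emph{Melnikov function} of a smooth vector field $Y$ defined near $\gamma$ is
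\begin{equation}\label{mel}
M_Y(s)=\frac{\partial}{\partial\mu}D(s;X+\mu Y)\Big|_{\mu=0}=\int_0^1\rho(t,s)\,(X\wedge Y)(\Gamma(t,s))\,dt,
\end{equation}
where $\rho$ is analytic, has no zeros and does not depend on $Y$. We say that $Y_1,\dots,Y_r$ are \emph{independent at $\gamma$} if the matrix with entries $M_{Y_i}^{(j)}(0)$, $1\leqslant i\leqslant r$, $0\leqslant j<r$, is invertible.

\begin{lemma}\label{L1}
Let $\gamma$ be a limit cycle of multiplicity $m\geqslant2$ with a neighborhood $U$, and let $Y_1,\dots,Y_r$ be analytic near $\gamma$ and independent at $\gamma$. Set $X_\mu=X+\sum\mu_iY_i$.
\begin{enumerate}[label=(\alph*)]
\item If $r=2$, then for some arbitrarily small $\mu$ the vector field $X_\mu$ has two hyperbolic limit cycles in $U$, and three if $m$ is odd.
\item If $r=m-1$, then for some arbitrarily small $\mu$ it has $m$ hyperbolic limit cycles in $U$.
\end{enumerate}
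\end{lemma}

\begin{proof}
Write $D(s;X_\mu)=\sum d_j(\mu)s^j$, so that $d_j(0)=0$ for $j<m$ and $\kappa=d_m(0)\neq0$. By hypothesis, $\mu\mapsto(d_0,\dots,d_{r-1})$ is a local diffeomorphism. In case $(a)$ let $p(v)=v^m-v$. In case $(b)$ let $p$ be a monic polynomial of degree $m$ with $m$ simple real roots whose sum is zero. Write $p=\sum p_jv^j$ and, for $\eta>0$ small, define $\mu$ by
\[
d_j(\mu)=\kappa p_j\eta^{m-j},\quad 0\leqslant j<r.
\]
Then $\mu=O(\eta^{m-r+1})$, and so $d_j(\mu)\eta^{j-m}\to0$ for $r\leqslant j<m$. Since $p_j=0$ for these $j$, the function $\eta^{-m}D(\eta v;X_\mu)$ tends to $\kappa p(v)$ in the $C^1$ sense on compact sets. Each real root of $p$ thus gives a simple zero of the displacement map.
\end{proof}

Let $X^\perp=(-Q,P)$ be the infinitesimal rotation of $X$.

\begin{proposition}\label{P1}
Let $g$ be a polynomial without zeros on $\gamma$. Then there are arbitrarily small polynomials $\ell$ of degree at most one such that, for some constant vector $e$, the vector fields $X^\perp$ and $e/(g-\ell)$ are independent at $\gamma$.
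\end{proposition}

\begin{proof}
Since $X\wedge X^\perp=P^2+Q^2$, we have $M_{X^\perp}(0)\neq0$. Hence there is $c\in\mathbb{R}$ such that the linear functional
\[
\Lambda(Y)=M_Y'(0)-cM_Y(0)
\]
vanishes on $X^\perp$. The vector fields $X^\perp$ and $Y$ are independent at $\gamma$ exactly when $\Lambda(Y)\neq0$. By \eqref{mel}, $\Lambda$ is continuous for the $C^1$-norm on a compact neighborhood $W$ of $\gamma$, which we choose free of zeros of $g$.

Suppose that $\Lambda(e/(g-\ell))=0$ for all $e$ and all small $\ell$. Differentiating with respect to the three coefficients of $\ell$ at $\ell=0$, we get
\[
\Lambda\left(\frac1g\,p\Big(\frac1g,\frac xg,\frac yg\Big)e\right)=0
\]
for every monomial $p$, and hence for every polynomial $p$. The map $(1/g,x/g,y/g)$ embeds $\{g\neq0\}$ in $\mathbb{R}^3$. By the Weierstrass theorem, every smooth function is therefore a $C^1$-limit on $W$ of polynomials in these three functions. It follows that $\Lambda$ vanishes on all the smooth vector fields.

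On the other hand, $(t,s)$ are local coordinates near $\Gamma(1/2,0)$. Let $\beta$ be a bump function with integral one, supported near $t=1/2$. There is a smooth $Y$, supported near $\Gamma(1/2,0)$, for which the integrand in \eqref{mel} is $s\beta(t)$ when $|s|$ is small. Then $M_Y(s)=s$ and $\Lambda(Y)=1$, a contradiction.
\end{proof}

\begin{proposition}\label{P2}
Let $a\in\mathbb{N}$ and $1\leqslant r\leqslant a^2$. Then there are positive polynomials $f$ of degree $2a$, arbitrarily close to $1$, and $Y_1,\dots,Y_r\in\mathcal{X}^{2a-2}$, such that $Y_1/f,\dots,Y_r/f$ are independent at $\gamma$.
\end{proposition}

\begin{proof}
It is enough to find one positive $f$ of degree $2a$. Indeed, the determinant associated with $1-\nu+\nu f$ is then an analytic function of $\nu\in[0,1]$ which is not zero at $\nu=1$, and so it is not zero for small $\nu>0$.

Let $\varphi(\xi,\eta)=\prod_{i=1}^a(\xi^2+\eta^2+i)$ and let $\mathcal{G}$ be the space of the polynomials $G=\widehat G(\xi^2,\eta)$ of degree at most $2a-2$ in $(\xi,\eta)$. Its dimension is $a^2$. By partial fractions,
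\[
I_G(\eta)=\int_{\mathbb{R}}\frac{G(\xi,\eta)}{\varphi(\xi,\eta)}\,d\xi=\pi\sum_{i=1}^a\frac{\widehat G(-\eta^2-i,\eta)}{\sqrt{\eta^2+i}\,\prod_{j\neq i}(j-i)}.
\]
These square roots have different branch points, and so they are linearly independent over $\mathbb{R}(\eta)$. Hence, if $I_G\equiv0$, then $\widehat G(\cdot,\eta)$ has $a$ roots and degree less than $a$, so that $G=0$. The functions $I_G$ thus form a space of analytic functions of dimension $a^2$. Choose $\eta_0$ at which its Wronskian is not zero.

After an affine change of coordinates, $\Gamma(1/2,0)=(0,0)$ and $X(0,0)=(1,0)$. For $\delta>0$ let $M_{G,\delta}$ be the Melnikov function of
\[
\Big(0,\frac G\varphi\Big(\frac x\delta,\eta_0+\frac y\delta\Big)\Big).
\]
In \eqref{mel} put $t=1/2+\delta\xi$ and $s=\delta v$. As $\delta\to0$, the map $\delta^{-1}\Gamma(1/2+\delta\xi,\delta v)$ tends, with all its derivatives, to a linear map $(c_1\xi+c_2v,c_3v)$ with $c_1c_3\neq0$. All the derivatives of $G/\varphi$ are $O((1+\xi^2+\eta^2)^{-1})$, and $|\Gamma(t,0)|\geqslant c|t-1/2|$ on $[0,1]$ for some $c>0$. Hence each $v$-derivative of the integrand at $v=0$ is $O((1+\xi^2)^{-1})$, uniformly in $\delta$. By dominated convergence,
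\[
\lim_{\delta\to0}\delta^{j-1}M_{G,\delta}^{(j)}(0)=\frac{\rho(1/2,0)}{|c_1|}\,c_3^j\,I_G^{(j)}(\eta_0).
\]
Therefore, for $\delta$ small, the linear map $G\mapsto\big(M_{G,\delta}^{(j)}(0)\big)_{0\leqslant j<r}$ sends $\mathcal{G}$ onto $\mathbb{R}^r$. We can then take $f=\varphi(x/\delta,\eta_0+y/\delta)$.
\end{proof}

\section{Proof of the main theorems}\label{Sec3}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Write $X=gX_0$, where $g=1$ in case $(a)$ and $g$ is a non-constant common factor in case $(b)$. We may assume that $g>0$ on $\gamma$, so that $X$ and $X_0$ have the same displacement map. We apply Proposition~\ref{P1} and Lemma~\ref{L1}$(a)$ to $X_0$. For suitable arbitrarily small $\ell$ and $\mu$, the polynomial vector field
\[
(g-\ell)(X_0+\mu_1X_0^\perp)+\mu_2e
\]
has the required limit cycles. Its degree is at most $n+1$ in case $(a)$ and at most $n$ in case $(b)$.

For $(c)$ we apply Proposition~\ref{P2} with $a=k/2$ and $r=m-1$, and then Lemma~\ref{L1}$(b)$. The required vector field is $fX+\sum\mu_iY_i\in\mathcal{X}^{n+k}$.
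\end{proof}

We turn to Theorem~\ref{Main1}. The idea is to take an oval that attracts cubically, with a very large coefficient, and that no admissible perturbation leaves invariant. A perturbation then pushes the cycle into the region of strong contraction. This gain in stability is quadratic in the perturbation, and we place $X$ at the point where the linear term vanishes.

Let $q=d+2$, which is even and at least $4$. Set $h=x^q+y^q$, $F=h-1$ and
\[
R=(x,y),\quad T=(x^2+y^2)(1+\lambda F^2)\,(-y^{q-1},x^{q-1}),
\]
where $\lambda>0$ will be chosen later. We use $F$ and the polar angle $\theta$ as coordinates outside the origin, and write $Z(\phi)$ for the derivative of a function $\phi$ along a vector field $Z$. Then
\begin{equation}\label{der}
R(F)=qh,\quad R(\theta)=0,\quad T(F)=0,\quad T(\theta)=h(1+\lambda F^2).
\end{equation}
Let $E$ be the space of the pairs $u=(B,Y)$, where $B$ is a real $2\times2$ matrix of trace zero and $Y\in\mathcal{X}^d$, endowed with a Euclidean norm. Set $Y_u=BT+Y$.

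\begin{lemma}\label{L2}
If $Y_u$ is tangent to the oval $F=0$, then $u=0$.
\end{lemma}

\begin{proof}
Write $Y=(Y_1,Y_2)$ and let $\beta(\xi,\eta)=\langle(\xi,\eta),B(-\eta,\xi)\rangle$. The hypothesis means that
\[
(x^2+y^2)\,\beta(x^{q-1},y^{q-1})+x^{q-1}Y_1+y^{q-1}Y_2
\]
vanishes on the oval. Since $F$ is irreducible, this polynomial equals $FS$ for some polynomial $S$. The first summand is homogeneous of degree $2q$ and the others have degree at most $2q-3$. Hence $h$ divides the first summand. Evaluating at $(\omega,1)$, with $\omega^q=-1$ and $\omega^2\neq-1$, we get $\beta(-1/\omega,1)=0$. There are at least four such $\omega\in\mathbb{C}$, and so $\beta=0$. Thus $B$ is a multiple of the identity, and $B=0$.

We are left with $S=hS-x^{q-1}Y_1-y^{q-1}Y_2$ and $\deg S\leqslant q-3$. All the monomials on the right have degree at least $q-1$, so that $S=0$. Then $y^{q-1}$ divides $Y_1$ and $x^{q-1}$ divides $Y_2$. Since $d=q-2$, we conclude that $Y=0$.
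\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
For $\varepsilon>0$, $\tau\in\mathbb{R}$ and $u=(B,Y)\in E$ consider
\begin{equation}\label{fam}
Z=(I+\varepsilon B)\Big(T+\Big(\varepsilon\tau F-\frac{F^3}{\varepsilon}\Big)R\Big)+\varepsilon Y,
\end{equation}
which has degree $3q+1=3d+7$. We shall find $X$ in this family.

\smallskip
\emph{Step 1: the displacement map.} By \eqref{der},
\begin{equation}\label{Fdot}
\begin{aligned}
Z(F)&=\Big(\varepsilon\tau F-\frac{F^3}{\varepsilon}\Big)N+\varepsilon Y_u(F),\quad\text{where } N=qh+\varepsilon(BR)(F),\\
Z(\theta)&=h(1+\lambda F^2)+\varepsilon Y_u(\theta)+(\varepsilon^2\tau F-F^3)(BR)(\theta).
\end{aligned}
\end{equation}
Observe that $Z(\theta)$ is analytic at $F=\varepsilon=0$, where it equals $1$. Putting $F=\varepsilon z$, the orbits near the oval satisfy
\begin{equation}\label{zeq}
\frac{dz}{d\theta}=G_2-\varepsilon z^3G_1,\quad G_1=\frac{N}{Z(\theta)},\quad G_2=\frac{\tau FN+Y_u(F)}{Z(\theta)}.
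\end{equation}
The functions $G_1$ and $G_2$ are analytic in $(F,\theta,\varepsilon,\tau,u)$ near $F=\varepsilon=0$, and
\begin{equation}\label{G}
\begin{aligned}
G_1&=q+O(|F|+|\varepsilon|),\\
G_2&=a_u(\theta)+(q\tau+b_u(\theta))F+\varepsilon e_u(\theta)+O(F^2+\varepsilon^2).
\end{aligned}
\end{equation}
Here $a_u$ and $b_u$ are defined by $Y_u(F)/h=a_u+b_uF+O(F^2)$, so that they are linear in $u$, and $e_u=-a_uY_u(\theta)|_{F=0}$. None of the three depends on $\lambda$.

Let $E_0$ be the hyperplane of the $w\in E$ with $\int_0^{2\pi}a_w\,d\theta=0$, and let $u_*=(0,R/(2\pi q))$, for which $a_{u_*}=1/(2\pi)$. From now on we write
\[
u=w+\varepsilon\alpha u_*,\quad w\in E_0,\quad\alpha\in\mathbb{R}.
\]
Equation \eqref{zeq} is analytic at $\varepsilon=0$ and takes the form
\[
\frac{dz}{d\theta}=a_w+\varepsilon\Big(\frac{\alpha}{2\pi}+e_w+(q\tau+b_w)z-qz^3\Big)+O(\varepsilon^2).
\]
For $\varepsilon=0$ its solution with $z(0)=s$ is $s+\zeta_w(\theta)$, where $\zeta_w(\theta)=\int_0^\theta a_w$ is $2\pi$-periodic. Hence, on any compact set of values of $(s,w,\alpha,\tau)$ and for $|\varepsilon|$ small, we have $z(2\pi)-s=\varepsilon\Delta$, with $\Delta$ analytic and
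\begin{equation}\label{Delta}
\Delta=\alpha-\Psi(s,w,\tau)+O(\varepsilon),
\end{equation}
where
\[
\Psi=\int_0^{2\pi}\big(q(s+\zeta_w)^3-(q\tau+b_w)(s+\zeta_w)-e_w\big)\,d\theta.
\]
In particular,
\begin{equation}\label{Phi}
\frac{\partial\Psi}{\partial s}=\Phi(s,w)-2\pi q\tau,\quad\Phi(s,w)=3q\int_0^{2\pi}(s+\zeta_w)^2\,d\theta-\int_0^{2\pi}b_w\,d\theta.
\end{equation}
If $s+\zeta_w\equiv0$, then $s=0$ and $a_w\equiv0$, and so $w=0$ by Lemma~\ref{L2}. Therefore $\Phi$ is the sum of a \emph{positive definite} quadratic form and a linear form on $\mathbb{R}\times E_0$. Let $(s_0,w_0)$ be its minimum point and set
\[
\tau_0=\frac{\Phi(s_0,w_0)}{2\pi q},\quad\alpha_0=\Psi(s_0,w_0,\tau_0).
\]
Let $K$ be the set of the $(w,\alpha,\tau)$ such that $|w-w_0|$, $|\alpha-\alpha_0|$ and $|\tau-\tau_0|$ are at most $1$. It does not depend on $\lambda$. We now fix $\lambda$ greater than the operator norm of every matrix $B$ that occurs in $K$.

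\smallskip
\emph{Step 2: the dynamics away from the oval.} In this step $\varepsilon$ is small and all the estimates are uniform on $K$. Fix $\delta\in(0,1)$ such that $Z(\theta)\geqslant1/2$ and $G_1\geqslant1$ on the annulus $|F|\leqslant\delta$.

If $Z^*$ is the homogeneous part of $Z$ of highest degree, then
\[
R\wedge Z^*=h^3\big((\lambda+O(\varepsilon))(x^2+y^2)-R\wedge BR\big).
\]
By the choice of $\lambda$ this is positive outside the origin. Hence there are no singularities at infinity.

On the region $F\geqslant\delta$ we have $F\geqslant\delta h/2$ and $N\geqslant h$. Moreover $Y_u(F)=O(h^4)$, because it is a polynomial of degree at most $4q$. It follows from \eqref{Fdot} that $Z(F)<0$ there.

On the compact region $F\leqslant-\delta$, the vector field $\varepsilon Z$ tends in the $C^1$ sense to $|F|^3R$. The latter has linear part $I$ at the origin, and elsewhere it increases $F$. Hence, on a fixed small disc around the origin, $DZ$ has positive definite symmetric part and $Z$ has a unique zero. This zero is a hyperbolic source, and in the disc the distance to it increases along all the other orbits. On the rest of the region $Z(F)>0$.

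Thus $Z$ satisfies $(a)$, and every regular orbit enters the annulus $|F|\leqslant\delta$ and remains there. On this annulus let $V=z-\zeta_w(\theta)$. By \eqref{zeq} and \eqref{G},
\[
\frac{dV}{d\theta}=\varepsilon\big(-z^3G_1+O(|z|+1)\big).
\]
Hence there is $L_0>|s_0|$, independent of $\varepsilon$, such that $z\,dV/d\theta<0$ whenever $|z|\geqslant L_0$. Let $C$ be a bound for $|\zeta_w|$ on $K$. If $|V|\geqslant L_0+C$, then $|z|\geqslant L_0$ and $z$ has the sign of $V$, so that $|V|$ decreases strictly. Consequently every regular orbit enters the annulus
\[
\mathcal{N}=\{|V|\leqslant L_0+C\}\subset\{|z|\leqslant L\},\quad L=L_0+2C,
\]
and remains there. The return map sends the segment $\mathcal{N}\cap\{\theta=0\}$ into itself and is increasing. Therefore $Z$ satisfies $(b)$ as soon as $\Delta$ has at most one zero $s\in[-L,L]$.

\smallskip
\emph{Step 3: the choice of the parameters.} Let $\mathcal{C}=[-L,L]\times\{|w-w_0|\leqslant1\}$. Take a compact interval $J$ whose interior contains $[\alpha_0-1,\alpha_0+1]$ and all the values of $\Psi$ for $(s,w)\in\mathcal{C}$ and $|\tau-\tau_0|\leqslant1$. By \eqref{Delta} and the Implicit Function Theorem, for these $(s,w,\tau)$, for $\alpha\in J$ and for $|\varepsilon|$ small we can write
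\begin{equation}\label{psi}
\Delta=\big(\alpha-\psi(s,w,\tau,\varepsilon)\big)\,\Delta_1,
\end{equation}
where $\psi$ and $\Delta_1$ are analytic, $\Delta_1>0$ and $\psi|_{\varepsilon=0}=\Psi$.

Let $\chi=\partial\psi/\partial s$ and consider the system
\[
\nabla_{(s,w)}\chi=0,\quad\chi=0,
\]
in the unknowns $(s,w,\tau)$. By \eqref{Phi}, for $\varepsilon=0$ it has the solution $(s_0,w_0,\tau_0)$. Its Jacobian matrix there is block diagonal, with blocks the Hessian of $\Phi$ and $-2\pi q$, and so it is invertible. Hence for small $\varepsilon$ there is a solution $(s_\varepsilon,w_\varepsilon,\tau_\varepsilon)$ close to $(s_0,w_0,\tau_0)$. Set $\alpha_\varepsilon=\psi(s_\varepsilon,w_\varepsilon,\tau_\varepsilon,\varepsilon)$.

We fix $\varepsilon>0$ so small that all the above holds, that $(s_\varepsilon,w_\varepsilon)$ and $(w_\varepsilon,\alpha_\varepsilon,\tau_\varepsilon)$ are interior points of $\mathcal{C}$ and $K$, respectively, and that the Hessian of $\chi(\cdot,\cdot,\tau_\varepsilon,\varepsilon)$ is positive definite on the convex set $\mathcal{C}$. This function is then strictly convex, with minimum value zero. That is,
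\[
\chi(s,w,\tau_\varepsilon,\varepsilon)>0\quad\text{for all }(s,w)\in\mathcal{C}\setminus\{(s_\varepsilon,w_\varepsilon)\}.
\]
It follows that $\psi(\cdot,w,\tau_\varepsilon,\varepsilon)$ is strictly increasing on $[-L,L]$ whenever $|w-w_0|\leqslant1$. By \eqref{psi} and Step 2, all the vector fields \eqref{fam} with $(w,\alpha,\tau_\varepsilon)\in K$ satisfy $(a)$ and $(b)$.

Let $X$ be the one with parameters $(w_\varepsilon,\alpha_\varepsilon,\tau_\varepsilon)$, and let $u_\varepsilon=(B_\varepsilon,Y_\varepsilon)$ be the corresponding element of $E$. At $(s_\varepsilon,w_\varepsilon)$ we have $\chi=\partial\chi/\partial s=0$ and $\partial^2\chi/\partial s^2>0$. By \eqref{psi}, the limit cycle of $X$ has multiplicity exactly three.

Finally, let $A$ be close to $I$ and let $Y\in\mathcal{X}^d$ be small. Write $A(I+\varepsilon B_\varepsilon)=c(I+\varepsilon B)$, with $c$ close to $1$ and $B$ of trace zero and close to $B_\varepsilon$. Then $c^{-1}(AX+Y)$ is the vector field \eqref{fam} with $\tau=\tau_\varepsilon$ and
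\[
u=\big(B,\,c^{-1}(AY_\varepsilon+Y/\varepsilon)\big).
\]
Since $u$ is close to $u_\varepsilon$, its parameters lie in $K$. Hence $AX+Y$ satisfies $(a)$ and $(b)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
The upper bound is Theorem~\ref{Main2}$(a)$. For $n\geqslant13$, let $d\geqslant2$ be the largest even number with $3d+7\leqslant n$. Then $3d+12\geqslant n$, and Theorem~\ref{Main1} gives $\sigma(n)\geqslant d+1\geqslant n/3-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The conditions are sufficient by the Andronov--Pontryagin theorem. Conversely, suppose that the elements of $\mathcal{X}^{n+1}$ close to $X$ are equivalent to it on $\Omega$. By the density theorem recalled in the introduction, one of them satisfies (S1)--(S3). Hence, in $\Omega$, the vector field $X$ has no saddle connections and has finitely many singularities and periodic orbits. Each singularity is topologically a sink, a source or a saddle, and each periodic orbit is attracting or repelling.

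None of these objects can disappear under a small perturbation, and their numbers are topological invariants. So a small perturbation in $\mathcal{X}^{n+1}$ cannot have an additional singularity or periodic orbit near any of them. By Theorem~\ref{Main2}$(a)$, all the periodic orbits are hyperbolic.

Let $p$ be a singularity and write $\mathbf{x}=(x,y)$. If $DX(p)v=0$ for a unit vector $v$, then $X(p+\delta v)=O(\delta^2)$. The vector field
\[
X(\mathbf{x})-\delta^{-1}\langle\mathbf{x}-p,v\rangle X(p+\delta v)
\]
then tends to $X$ as $\delta\to0$ and vanishes both at $p$ and at $p+\delta v$, which is impossible. If the eigenvalues of $DX(p)$ are purely imaginary and not zero, then $p$ is a weak focus, say an attracting one. For $\delta>0$ small, $X+\delta(\mathbf{x}-p)$ has a source at $p$ and, by the Poincar\'e--Bendixson theorem, a periodic orbit near $p$. This is also impossible. Therefore $p$ is hyperbolic.
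\end{proof}

\section{Final remarks}\label{Sec4}

The denominator in Proposition~\ref{P1} cannot in general be replaced by perturbations of the same degree as $X$. Consider the quadratic Hamiltonian vector field with
\[
H=\frac{x^2+y^2}{2}+\frac{x^3-3xy^2}{3}.
\]
In the coordinate given by $H$, the Melnikov function of $Y\in\mathcal{X}^2$ on an oval around the origin is, up to sign, the integral of the affine function $\operatorname{div}Y$ over its interior. By the threefold symmetry, it is a constant multiple of the enclosed area. Hence no two elements of $\mathcal{X}^2$ are independent at any of these ovals.

The vector fields of Theorem~\ref{Main1} are not counterexamples to Question~\ref{Q1}, because their limit cycle splits when $\tau$ is increased, and this is a perturbation of degree $d+3$. They do show that a positive answer cannot be obtained from rotations and perturbations of low degree alone.

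The role of $\tau$ also indicates why the remaining case is delicate. In Step 3, the admissible perturbations were used to place $X$ at a minimum of $\chi$, and the extra parameter $\tau$ was used to make the minimum value zero. When all of $\mathcal{X}^n$ is admissible no extra parameter is left, and a counterexample has to satisfy one more equation than there are unknowns. This count is only heuristic, but it suggests that the answer to Question~\ref{Q1} is positive.

\begin{thebibliography}{99}

\bibitem{Andronov} A. A. Andronov, E. A. Leontovich, I. I. Gordon and A. G. Maier, \emph{Theory of Bifurcations of Dynamic Systems on a Plane}, Wiley, New York, 1973.

\bibitem{AndPon} A. A. Andronov and L. S. Pontryagin, \emph{Syst\`emes grossiers}, Dokl. Akad. Nauk SSSR \textbf{14} (1937), 247--250.

\bibitem{Duff} G. F. D. Duff, \emph{Limit-cycles and rotated vector fields}, Ann. of Math. \textbf{57} (1953), 15--31.

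\bibitem{GPT} A. Gasull, R. Prohens and J. Torregrosa, \emph{Bifurcation of limit cycles from a polynomial non-global center}, J. Dynam. Differential Equations \textbf{20} (2008), 945--960.

\bibitem{GasSan} A. Gasull and P. Santana, \emph{A note on Hilbert 16th Problem}, arXiv:2407.13465.

\bibitem{LPR} J. Llibre, J. S. P\'erez del R\'io and J. A. Rodr\'iguez, \emph{Averaging analysis of a perturbated quadratic center}, Nonlinear Anal. \textbf{46} (2001), 45--51.

\bibitem{Lun} E. Lundberg, \emph{A quartic lower bound for the Hilbert number}, arXiv:2612.01169.

\bibitem{OpenAI} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Pei} M. M. Peixoto, \emph{On structural stability}, Ann. of Math. \textbf{69} (1959), 199--222.

\bibitem{Perko} L. M. Perko, \emph{Bifurcation of limit cycles: geometric theory}, Proc. Amer. Math. Soc. \textbf{114} (1992), 225--236.

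\bibitem{Santana} P. Santana, \emph{On the structural instability of non-hyperbolic limit cycles on planar polynomial vector fields}, arXiv:2303.00220.

\bibitem{Sha} D. S. Shafer, \emph{Structural stability and generic properties of planar polynomial vector fields}, Rev. Mat. Iberoamericana \textbf{3} (1987), 337--355.

\bibitem{Soto} J. Sotomayor, \emph{Stable planar polynomial vector fields}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 2, 15--23.

\end{thebibliography}

\end{document}
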